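\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Mdel}{\mathcal M^\delta}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharp bounds for Nikodym maximal functions]
{Sharp $L^p\to L^q$ bounds without $\eps$-losses for Nikodym maximal functions in curved space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In 1977 C\'ordoba \cite{Co} showed that maximal averages over $1\times\delta$ rectangles in the plane are bounded on $L^2$, apart from a power of $\log(1/\delta)$. His operator makes sense on any complete Riemannian manifold $(M^n,g)$. Fix $r>0$, let $T^\delta_\gamma$ be the $\delta$-neighborhood of a geodesic segment $\gamma$, and put
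\begin{equation}\label{nik}
\Mdel f(x)=\sup_{x\in\gamma,\ |\gamma|=r}\ |T^\delta_\gamma|^{-1}\int_{T^\delta_\gamma}|f|.
\end{equation}
The basic question is for which $p\le n$ one has, on compact sets $K$,
\begin{equation}\label{conj}
\|\Mdel f\|_{L^q(K)}\le C_\eps\delta^{1-n/p-\eps}\|f\|_{L^p},\qquad q=(n-1)p',\quad \eps>0.
\end{equation}
In Euclidean space Wolff \cite{W} proved this for $p\le(n+2)/2$. For estimates under assumptions on the curvature see \cite{S,Xi,DGGZ}. Here we shall make no such assumptions.

The general case was first studied by Minicozzi and Sogge \cite{MS}. For smooth metrics, and $r$ at most half the injectivity radius, they proved \eqref{conj} when $p\le(n+1)/2$. They also constructed metrics for which it fails when $p>(n+1)/2$ if $n$ is odd, and when $p>(n+2)/2$ if $n$ is even. Their positive result comes from a restricted weak type bound at $p=(n+1)/2$ with no loss, so their proof needs the $\eps$ only at that exponent. Analogs for other families of curves are in \cite{Wi,CGG}.

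Bourgain and Guth \cite{BG} later found that even dimensions really are better: curved Kakeya sets then have dimension at least $(n+2)/2$. Zahl \cite{Z} used their method to treat all families of lines which obey a ball condition, and Li \cite{Li} extended this to geodesics. In even dimensions the method gives the $L^p\to L^p$ version of \eqref{conj} up to $p=(n+2)/2$. It is an induction on scales which loses a constant at each step, and so it produces a factor $\delta^{-\eps}$.

In this paper we shall find the best power of $\delta$ for every $n\ge2$ and all $1\le p,q\le\infty$, and determine exactly when it is attained with no loss. Let $\sigma=\sigma(p,q)$ be the largest of the four numbers
\begin{equation}\label{sigma}
\sigma_1=\frac np-1,\quad \sigma_2=(n-1)\Bigl(\frac1p-\frac1q\Bigr),\quad
\sigma_3=\frac n{2p}-\frac1q,\quad \sigma_4=\frac1p\Bigl\lfloor\frac{n-1}2\Bigr\rfloor ,
\end{equation}
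and call $(p,q)$ \emph{exceptional} if
\begin{equation}\label{exc}
n\text{ is even},\qquad (n+2)/2\le p<\infty,\qquad q\le p.
\end{equation}
We shall prove that, for every complete $C^{1,1}$ metric and every $r>0$,
\begin{equation}\label{main}
\|\Mdel\|_{L^p(M^n)\to L^q(K)}\le
\begin{cases}
C\delta^{-\sigma}&\text{if $(p,q)$ is not exceptional},\\
C\delta^{-\sigma}(\log 1/\delta)^{n/(2p)}&\text{if $(p,q)$ is exceptional}.
\end{cases}
\end{equation}
In the other direction, for the metric of \cite{MS} the norm is at least $c\delta^{-\sigma}$ for every $(p,q)$, and at least $c\delta^{-\sigma}(\log1/\delta)^{1/p}$ for every exceptional pair. Thus the bound $C\delta^{-\sigma}$ holds on all manifolds if and only if \eqref{exc} fails. The regularity is sharp in the H\"older scale: for $C^{1,\beta}$ metrics with $\beta<1$ only the trivial bound survives. What we do not determine is the exact power of the logarithm at exceptional pairs when $n\ge4$. It lies between $1/p$ and $n/(2p)$.

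In particular, the range $(n+1)/2<p\le(n+2)/2$ left open in \cite{MS} is settled. When $q=(n-1)p'$ we have
$$\sigma_3-\sigma_1=\frac{n-2}{n-1}\Bigl(1-\frac{n+1}{2p}\Bigr).$$
So for every $n\ge3$, even or odd, \eqref{conj} holds on all manifolds precisely when $p\le(n+1)/2$, and it then holds with $\eps=0$. For even $n$ its correct continuation is
\begin{equation}\label{segment}
\|\Mdel f\|_{L^q(K)}\le C\delta^{1-n/p}\|f\|_{L^p},\qquad
q=\frac{2p}{2p-n},\quad \frac{n+1}2\le p<\frac{n+2}2 .
\end{equation}
An extra necessary condition in even dimensions, analogous to the one given by $\sigma_3$, was found for oscillatory integrals by Gao, Wu and Xi \cite{GWX}.

The main tool is Theorem \ref{wolff}. It bounds the multiplicity of any family of geodesics, with no loss, by a nonlinear potential of the type introduced by Hedberg and Wolff \cite{HW}. Its proof has two ingredients. The first is an endpoint multilinear Kakeya estimate for curves, which we derive from Serre's inequality for positive matrix fields \cite{Se}. This use of Serre's optimal transport argument is not new. Endpoint curved Kakeya inequalities are proved by it in \cite{E}, and by a related argument in independent work of Brazitikos and Carbery described there; the case of lines is due to Guth \cite{G}. The second ingredient replaces the induction of Bourgain and Guth. It is an inequality for the set of directions through a single point, in which the contributions of different scales are added, not multiplied. Its proof adapts the Lipschitz graph arguments of quantitative rectifiability (cf.\ \cite{J,Le,ENV}). The potential has logarithmic size at the critical exponent. To remove this logarithm and reach \eqref{segment} we use a stopping time and a form of Wolff's two-ends reduction \cite{W}.

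Throughout, $X\lesssim Y$ means $X\le CY$ with $C$ independent of $\delta$ and of the functions, sets and measures involved. A dyadic number is an integer power of $2$, and sums over $\theta$ run over dyadic numbers. We write $\cD_\theta$ for the half-open dyadic cubes of side $\theta$ in whichever Euclidean space is being considered, and $\|\nu\|$ for the total mass of a measure.

\section{Negative results for smooth metrics}

Let $k=\lfloor(n-1)/2\rfloor$. Write the points of $\R^n$ as $(t,u,w,z)$, where $t\in\R$ and $u,w\in\R^k$, and where the variable $z\in\R$ is present only if $n$ is even. Fix $\alpha\in C^\infty(\R)$ with $0\le\alpha\le1/2$ which is positive exactly when $t<0$. Following \cite{MS}, we let $g$ be dual to the cometric
\begin{equation}\label{metric}
|\xi|^2+2\alpha(t)\,\xi_u\cdot\xi_w .
\end{equation}
It is comparable to the Euclidean metric and agrees with it when $t\ge0$.

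\begin{theorem}\label{neg}
Let $g$ be as above, let $r>0$, and let $K$ be a large closed ball about the origin. If $1\le p,q\le\infty$ and $\delta$ is small, the norm of $\Mdel:L^p(K)\to L^q(K)$ is $\gtrsim\delta^{-\sigma}$. If $(p,q)$ is exceptional, it is $\gtrsim\delta^{-\sigma}(\log1/\delta)^{1/p}$.
\end{theorem}

\begin{proof}
Two of the exponents come from the flat half-space. If $f$ is the characteristic function of a $\delta$-ball, then $\Mdel f\gtrsim\delta$ on a fixed ball, and this gives $\sigma_1$. If it is the characteristic function of a straight $\delta$-tube, then $\Mdel f\gtrsim1$ on that tube, and this gives $\sigma_2$.

For the others, note that Hamilton's equations for one half of \eqref{metric} have solutions with constant momentum $\xi=(1,b,0,c)$. Hence, with $\tilde\alpha(t)=\int_0^t\alpha$, the curves
\begin{equation}\label{geod}
t\mapsto(t,\ u_0+tb,\ \tilde\alpha(t)b,\ z_0+ct)
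\end{equation}
are geodesics. If $|b|,|c|\le1$ and $\ell=r/6$, the part where $-2\ell\le t\le\ell$ has length at most $r$. Put
\begin{align*}
U&=\{(t,u,w):-2\ell\le t\le-\ell,\ |u|\le\ell,\ |w|\le|\tilde\alpha(-\ell)|\},\\
S&=\{(t,u,w):0\le t\le\ell,\ |u|\le5\ell,\ |w|\le\delta\}.
\end{align*}
Taking $b=w/\tilde\alpha(t)$, we can make the first three components of \eqref{geod} pass through any given point of $U$. For $0\le t\le\ell$ they then satisfy $w=0$ and $|u|\le4\ell$. If $n$ is odd it follows that $\Mdel\chi_S\gtrsim1$ on $U$. Since $|S|\approx\delta^k$, we obtain $\sigma_4$. This finishes the odd case, where $\sigma_3$ is a convex combination of $\sigma_2$ and $\sigma_4$.

If $n$ is even, $z_0$ and $c$ are still at our disposal. Take any family of lines $z=z_0+ct$ with $|c|\le1$ and $|z_0|\le2\ell$. Let $H$ be the vertical $\delta$-neighborhood of their parts over $[0,\ell]$, and let $H^*$ be the union of their parts over $[-2\ell,-\ell]$. If $f=\chi_S(t,u,w)\chi_H(t,z)$, then $\Mdel f\gtrsim1$ whenever $(t,u,w)\in U$ and $(t,z)\in H^*$. Thus the norm is
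\begin{equation}\label{prod}
\gtrsim\delta^{-k/p}\,|H|^{-1/p}\,|H^*|^{1/q}.
\end{equation}
The lines $z=z_0$ with $|z_0|\le\delta$ give $|H|\approx|H^*|\approx\delta$. Since $k+1=n/2$, we obtain $\sigma_3$.

Finally we insert a Besicovitch set of the kind used by Keich \cite{K}. Choose $N$ with $2^{-N}\approx\delta$, and for $e\in\{0,1\}^N$ let
$$z_e(t)=\sum_{i=1}^Ne_i2^{-i}(1-i/N-t).$$
We use the lines $z=\ell z_e(t/\ell)+s$ with $|s|\le\delta$. If $1\le l\le N$ and $(l-1)/N\le1-t\le l/N$, the terms with $i\ge l$ contribute at most $4\cdot2^{-l}/N$ in absolute value, and the sum of the others takes at most $2^{l-1}$ values. Therefore
$$|H|\lesssim\frac1N\sum_{l=1}^N2^l\bigl(2^{-l}/N+2^{-N}\bigr)\lesssim\frac1N.$$
If $t\le-1$, the factors $1-i/N-t$ are at least $1$ and decrease with $i$. Considering the first index at which two sequences differ, we see that the $2^N$ numbers $z_e(t)$ are $2^{-N}$-separated. So $|H^*|\gtrsim1$, and \eqref{prod} gives the lower bound $\delta^{-\sigma_4}(\log1/\delta)^{1/p}$ for all $p,q$. Since $\sigma=\sigma_4$ at exceptional pairs, the proof is complete.
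\end{proof}

\section{Negative results for rough metrics}

Below the class $C^{1,1}$ geodesics may branch, as was observed by Hartman \cite{H}. Let us see that this destroys every nontrivial estimate. For $0<\beta<1$ consider the $C^{1,\beta}$ metric
$$g=(1+|y|^{1+\beta})(dt^2+dy^2),\qquad x=(t,y)\in\R\times\R^{n-1}.$$
By the Jacobi--Maupertuis principle, solutions of $\ddot x=\frac12\nabla|y|^{1+\beta}$ with $|\dot x|^2=1+|y|^{1+\beta}$ solve the geodesic equation after a reparameterization. Direct differentiation shows that
$$t\mapsto\Bigl(t,\ \bigl(\tfrac{1-\beta}2(t_0-t)_+\bigr)^{2/(1-\beta)}\omega\Bigr),\qquad t_0\in\R,\quad |\omega|=1,$$
are such solutions. So every point near the origin lies on a geodesic which joins the $t$-axis within distance $r/2$ and then follows it. If $f$ is the characteristic function of $\{|t|\le2r,\ |y|\le\delta\}$, then $\Mdel f\gtrsim1$ on a fixed ball. The $L^p\to L^q$ norm is therefore $\gtrsim\delta^{-(n-1)/p}$, which is just the upper bound given by H\"older's inequality on a single tube.

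\section{Bounds for the maximal operator and the size of Nikodym-type sets}

We now come to the positive results.

\begin{theorem}\label{pos}
Let $g$ be a complete, locally $C^{1,1}$ Riemannian metric on a smooth manifold $M^n$, $n\ge2$. Let $K\subset M^n$ be compact, $r>0$ and $1\le p,q\le\infty$. Then \eqref{main} holds for $0<\delta\le1/2$, with $C$ independent of $\delta$.
\end{theorem}

We first record a consequence. As in \cite{MS}, a relatively compact set $\Pi$ is of \emph{Nikodym type} if the points lying on a geodesic of length $r$ which meets $\Pi$ in positive length form a set of positive measure. Let $\Pi^\delta$ be its $\delta$-neighborhood.

\begin{corr}
If $n$ is even and $\Pi$ is of Nikodym type, then
$$|\Pi^\delta|\ge c\,\delta^{(n-2)/2}(\log1/\delta)^{-n/2},\qquad 0<\delta\le1/2 .$$
\end{corr}

Indeed, there are $\lambda>0$ and a bounded set of positive outer measure on which $\Mdel\chi_{\Pi^\delta}\ge\lambda$ for all $\delta$. We then apply the theorem with $p=q=(n+2)/2$.

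\medskip

We shall deduce Theorem \ref{pos} from a result about graphs. Let $d=n-1$. For $C^2$ maps $y_1,y_2:[0,1]\to\R^d$ put
$$\Delta_t(y_1,y_2)=|y_1(t)-y_2(t)|+|y_1'(t)-y_2'(t)|.$$
A finite family $\Gamma$ of such maps is \emph{admissible} if for all $y_1,y_2\in\Gamma$ and $t\in[0,1]$
\begin{equation}\label{adm}
|y_1'(t)|,\ |y_1''(t)|\le1,\qquad |y_1''(t)-y_2''(t)|\le\tfrac1{100}\Delta_t(y_1,y_2).
\end{equation}
Gronwall's inequality and Taylor's formula then give, for $s\ne t$,
\begin{equation}\label{two}
\Delta_s\le3\Delta_t,\qquad
\Delta_0\le7\,\frac{|y_1(s)-y_2(s)|+|y_1(t)-y_2(t)|}{|s-t|}.
\end{equation}
We identify $y\in\Gamma$ with $(y(0),y'(0))\in\R^{2d}$, and use the letter $\tau$ for dyadic cubes in this space.

Let $\delta\le1$ be dyadic. We give $\Omega=[0,1]\times\delta\Z^d$ the product of $\delta^{-1}dt$ and counting measure. For $x=(t,z)\in\Omega$ we say that $x$ lies on $y$, and write $x\in y$, if $y(t)\in z+[0,\delta)^d$. If $\mu$ is a finite positive measure on $\Gamma$, set
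$$Xf(y)=\int_{\{x\in y\}}f(x)\,dx,\qquad F_\mu(x)=\mu\{y:x\in y\},$$
so that $\int Xf\,d\mu=\int_\Omega fF_\mu$. The measures coming from the Nikodym problem satisfy
\begin{equation}\label{frost}
\|\mu\|\le A,\qquad \mu(\tau)\le A\theta^{n-1}\quad\text{for }\tau\in\cD_\theta,\ \delta\le\theta\le1 .
\end{equation}

\begin{prop}\label{model}
Suppose that $\Gamma$ is admissible and $\mu$ satisfies \eqref{frost}. Then
$$\|Xf\|_{L^q(\mu)}\le B\|f\|_{L^p(\Omega)}$$
in the following cases, where $C$ depends only on $n$, $p$ and $A$:
\begin{enumerate}
\item[(a)] $p=(n+1)/2$, $q=n+1$, and $B=C$;
\item[(b)] $n=2m$, $p=q=m+1$, and $B=C(\log2/\delta)^{m/(m+1)}$;
\item[(c)] $n=2m$, $p=m+\kappa$, $q=p/\kappa$ with $1/2<\kappa<1$, and $B=C$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof that Proposition \ref{model} implies Theorem \ref{pos}]
We first show that in each of the three cases
\begin{equation}\label{red}
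\|\Mdel f\|_{L^q(K)}\lesssim B\,\delta^{1-n/p}\|f\|_{L^p}.
\end{equation}
Since $|T^\delta_\gamma|\approx\delta^{n-1}$, we may assume that $\delta$ is small and dyadic. Take a maximal $\delta$-separated set $\{x_i\}\subset K$. Among the geodesics of length $r$ passing within $\delta$ of $x_i$, choose $\gamma_i$ which maximizes $\int_{T^\delta_\gamma}|f|$ up to a factor of $2$. Then
\begin{equation}\label{disc}
\|\Mdel f\|_{L^q(K)}^q\lesssim\delta^n\sum_i\Bigl(\delta^{-d}\int_{T^\delta_{\gamma_i}}|f|\Bigr)^q .
\end{equation}

Given a unit tangent vector $\xi$, choose coordinates $(t,\zeta)\in\R\times\R^d$ in which it is based at $(1/2,0)$ and points in the $t$-direction. Nearby geodesics are graphs $\zeta=y(t)$ solving $y''=\Phi(t,y,y')$. Here $\Phi$ is a cubic polynomial in $y'$ whose coefficients are linear in the Christoffel symbols. These are Lipschitz, and after a large dilation of the coordinates both $\Phi$ and its Lipschitz constant are as small as we like for $0\le t\le 1$ and $|y|,|y'|\le1$. So the geodesics issuing from a small neighborhood $U_\xi$ of $\xi$ contain graphs over $[0,1]$ which satisfy \eqref{adm}.

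Cover the unit vectors over the closed $(r+1)$-neighborhood of $K$ by finitely many $U_\xi$. Cut each $\gamma_i$ into a fixed number of equal pieces, so short that a piece with initial vector in $U_\xi$ lies over $[1/4,3/4]$ in the corresponding coordinates. It suffices to bound the part of \eqref{disc} which comes from the $l$-th pieces with initial vector in $U_\xi$, for fixed $l$ and $\xi$. Let $y_i$ be the corresponding graphs, and let $\mu$ be the sum of point masses $\delta^n$ at the $y_i$.

If several $y_i$ lie in one cube of side $\theta\ge\delta$, then the corresponding $x_i$ lie within $O(\theta)$ of a single geodesic of bounded length. This is because the geodesic flow is locally Lipschitz for bounded times. There are $O(\theta^{n-1}\delta^{-n})$ such $x_i$, and so \eqref{frost} holds. Note that conjugate points play no role. Now cut $f$ off to a compact part of the chart containing the tubes, and let
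$$\tilde f(t,z)=\delta^{-d}\int_{|\zeta-z|\le C\delta}|f(t,\zeta)|\,d\zeta .$$
Then $\|\tilde f\|_{L^p(\Omega)}\lesssim\delta^{-n/p}\|f\|_{L^p}$. Also, the integral of $\delta^{-d}|f|$ over the $\delta$-neighborhood of our piece of $\gamma_i$ is $\lesssim\delta X\tilde f(y_i)$. This proves \eqref{red}.

The rest is interpolation, applied to linearizations of $\Mdel$. In the $(1/p,1/q)$ square let
$$P_0=(0,0),\quad P_1=(1,0),\quad P_2=\Bigl(\frac2{n+1},\frac1{n+1}\Bigr),\quad P_3=\Bigl(\frac2{n+2},\frac2{n+2}\Bigr).$$
The norm is at most $1$ at $P_0$ and is $O(\delta^{1-n})$ at $P_1$. With (a), this gives the bound $C\delta^{-\sigma_2}$ on the closed triangle $P_0P_1P_2$. By H\"older's inequality any bound persists when $q$ is decreased. Since $\sigma_2=\sigma_1$ on $P_1P_2$, we get $C\delta^{-\sigma_1}$ above that side. If $n$ is odd, then $\sigma_2=\sigma_4$ on $P_0P_2$, and we get $C\delta^{-\sigma_4}$ on the rest of the square.

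If $n$ is even, (a) and (c) give $C\delta^{-\sigma_1}$ on and above the segment $[P_2,P_3)$. On this segment $\sigma_1=\sigma_3$. Interpolation with $P_0$ therefore gives $C\delta^{-\sigma_3}$ on the triangle $P_0P_2P_3$, with the side $(P_0,P_3]$ removed. Finally, (b) gives $C\delta^{-\sigma_4}(\log1/\delta)^{n/(2p)}$ on and above $P_0P_3$. This last region consists of the exceptional pairs and those with $p=\infty$.
\end{proof}

Part (a) can be proved at once. For lines and the invariant measure it is the X-ray estimate of Drury \cite{D} and Christ \cite{Ch}. We combine Drury's idea that two points determine a line with a one-dimensional reversed Hardy--Littlewood--Sobolev inequality (cf.\ \cite{DZ}), which we prove in the manner of Carlson's inequality.

\begin{proof}[Proof of Proposition \ref{model}(a)]
Let $p=(n+1)/2$ and $0\le h\in L^p(\R)$. Put $I=\int h^p$ and $J(s)=\int h(s')^p|s-s'|^{n-1}ds'$. We split $\int h(s')\,ds'$ at $|s'-s|=\rho$. Since $(n-1)/(p-1)=2$, H\"older's inequality gives
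$$\int h\le(2\rho)^{1/p'}I^{1/p}+(2/\rho)^{1/p'}J(s)^{1/p}.$$
Optimizing in $\rho$ yields $(\int h)^{2p}\lesssim IJ(s)$ for every $s$. If we average against $h(s)^p\,ds/I$, we obtain
$$\Bigl(\int h\Bigr)^{n+1}\lesssim\iint h(s)^ph(s')^p|s-s'|^{n-1}\,ds\,ds' .$$
We apply this to $|f|$ along each curve, with $s=t/\delta$, and find that
$$\int|Xf|^{n+1}d\mu\lesssim\iint|f(x)|^p|f(x')|^p\Bigl(\frac{|t-t'|}\delta\Bigr)^{n-1}\mu\{y:x,x'\in y\}\,dx\,dx' .$$
By \eqref{two} the set of curves on the right has diameter $O(\delta/|t-t'|)$. By \eqref{frost} its measure is $O((\delta/|t-t'|)^{n-1})$. So the right side is $\lesssim\|f\|_p^{n+1}$.
\end{proof}

\section{Bounds for the multiplicity of a family of curves}

In this section $m$ is any integer with $1\le m\le d$, and we write $j=m-1$. We do not assume \eqref{frost}, and all implicit constants depend only on $n$.

\begin{theorem}\label{wolff}
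Let $\mu$ be a finite positive measure on an admissible family, and let $\delta\le\theta_0\le1$ be dyadic. Assume either that $\theta_0=1$ or that $\mu$ is carried by one cube of $\cD_{\theta_0}$. Then
\begin{equation}\label{pot}
\int_\Omega F_\mu^{1+1/m}\,dx\lesssim\theta_0^{(m-1)/m}\sum_{\delta\le\theta\le\theta_0}\ \sum_{\tau\in\cD_\theta}\mu(\tau)\Bigl(\frac{\mu(\tau)}{\theta^{2m-1}}\Bigr)^{1/m}.
\end{equation}
\end{theorem}

To prove this we need to measure how far a set of slopes is from lying in a $j$-plane. For a finitely supported positive measure $\nu$ on $\R^d$ let
$$D(\nu)=\sum_\pi\Bigl(\det\int(1,\pi v)\otimes(1,\pi v)\,d\nu(v)\Bigr)^{1/m},$$
where $\pi$ runs over the coordinate projections $\R^d\to\R^m$. By the Cauchy--Binet formula,
\begin{equation}\label{CB}
D(\nu)^m\approx\int|(v_1-v_0)\wedge\dots\wedge(v_m-v_0)|^2\,d\nu(v_0)\cdots d\nu(v_m).
\end{equation}
Minkowski's determinant inequality says that $\det^{1/(m+1)}$ is superadditive on positive semidefinite matrices of size $m+1$. Hence so is $\det^{1/m}$, and therefore $D$ is superadditive and monotone.

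For $x=(t,z)\in\Omega$ let $\nu_x$ be the image under $y\mapsto y'(t)$ of the restriction of $\mu$ to the curves through $x$. Thus $\|\nu_x\|=F_\mu(x)$. For $\tau\in\cD_\theta$ let $\tau^*$ be its $C_1\theta$-neighborhood, where $C_1=C_1(n)$ is large. Define $\nu_{x,\tau}$ like $\nu_x$, using $\mu|_{\tau^*}$ in place of $\mu$.

Our first lemma is the multilinear Kakeya estimate. It rests on the following theorem of Serre \cite[\S2]{Se}: \emph{if $V$ is a compactly supported $C^1$ field of symmetric positive semidefinite $(m+1)\times(m+1)$ matrices on $\R^{m+1}$, then}
\begin{equation}\label{serre}
\int(\det V)^{1/m}\le C_m\Bigl(\int|\Div V|\Bigr)^{1+1/m},
\end{equation}
\emph{where the divergence is taken row by row.} We recall the reason. On a ball containing the support in its interior, take a smooth positive $\psi\ge(\det V)^{1/m}$. The theorems of Brenier and Caffarelli provide a smooth convex $\Psi$ with $|\nabla\Psi|\le1$ and $\det\nabla^2\Psi=c_m\psi/\int\psi$. By the inequality between arithmetic and geometric means, $(\det V)^{1/m}\lesssim(\int\psi)^{1/(m+1)}\tr(V\nabla^2\Psi)$. One integrates by parts and lets $\psi$ decrease to $(\det V)^{1/m}$.

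\begin{lemma}\label{multi}
If $\tau\in\cD_\theta$ and $\delta\le\theta\le1$, then
$$\int_\Omega D(\nu_{x,\tau})\,dx\lesssim\theta\,\mu(\tau^*)^{1+1/m}.$$
\end{lemma}

\begin{proof}
Fix $\pi$ and a curve $y_0\in\Gamma\cap\tau^*$. For $y\in\Gamma\cap\tau^*$ put
$$u_y=\pi(y-y_0)/\theta,\qquad w_y=(1,u_y').$$
By \eqref{adm} and \eqref{two}, both $w_y$ and $w_y'$ are $O(1)$. Let $h=\delta/\theta$. Choose $0\le\phi\in C_0^\infty(\R^m)$ equal to $1$ for $|\zeta|\le1+\sqrt d$, and let $\phi_h=h^{-m}\phi(\cdot/h)$. On $[0,1]\times\R^m$ define
$$V(t,\zeta)=\int_{\tau^*}w_y(t)\otimes w_y(t)\ \phi_h(\zeta-u_y(t))\,d\mu(y).$$
The vector field $w_y(t)\phi_h(\zeta-u_y(t))$ has divergence zero, and so
$$\Div V=\int_{\tau^*}w_y'(t)\,\phi_h(\zeta-u_y(t))\,d\mu(y).$$
Thus $V$ and $\Div V$ have $L^1$ norms $O(\mu(\tau^*))$. We apply \eqref{serre} to $\chi(t)V$, where $\chi\in C_0^\infty((0,1))$ increases to $1$ with $\int|\chi'|=2$. This gives
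\begin{equation}\label{detV}
\int_0^1\!\!\int(\det V)^{1/m}\,d\zeta\,dt\lesssim\mu(\tau^*)^{1+1/m}.
\end{equation}

For $x=(t,z)$ let $W_x$ be the integral of $w_y(t)\otimes w_y(t)$ over the curves of $\tau^*$ through $x$. These curves satisfy $|u_y(t)-\zeta_x|\le\sqrt d\,h$, where $\zeta_x=\pi(z-y_0(t))/\theta$. Hence
$$V(t,\zeta)\ge h^{-m}\sum_z\chi_{\{|\zeta-\zeta_x|\le h\}}W_x .$$
By superadditivity, the left side of \eqref{detV} is
$$\gtrsim h^{-1}\int_0^1\sum_z(\det W_x)^{1/m}\,dt=\theta\int_\Omega(\det W_x)^{1/m}\,dx .$$
Finally, $w_y(t)$ is the image of $(1,\pi y'(t))$ under a linear map which is independent of $y$ and has determinant $\theta^{-m}$. So $\theta^2(\det W_x)^{1/m}$ is the term of $D(\nu_{x,\tau})$ belonging to $\pi$. Summing over $\pi$ completes the proof.
\end{proof}

The second lemma says that a measure which is close to a $j$-plane at most locations and scales keeps its $j$-dimensional density down to scale $\delta$. For a cube $Q\subset\R^d$ let $Q^*$ be the closed concentric cube with five times the side. Put
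$$\cE(\nu)=\sum_{\delta\le\theta\le\theta_0}\theta^{-2-j/m}\sum_{Q\in\cD_\theta}D(\nu|_{Q^*})
+\delta^{-j/m}\sum_{Q\in\cD_\delta}\nu(Q)^{1+1/m}.$$
This too is superadditive in $\nu$.

\begin{lemma}\label{dir}
If $Q_0\in\cD_{\theta_0}$, then $\theta_0^{-j/m}\nu(Q_0)^{1+1/m}\lesssim\cE(\nu)$.
\end{lemma}

\begin{proof}
\emph{Step 1: normalization.} We claim that it is enough to prove $\cE(\nu)\gtrsim1$ when $\theta_0=1$ and $\nu$ is a probability measure on $[0,1)^d$ with
\begin{equation}\label{growth}
\nu(Q)\le\theta^j,\qquad Q\in\cD_\theta,\quad\delta\le\theta\le1 .
\end{equation}
To see this, start with $\nu|_{Q_0}$. As long as at least half of its mass remains, choose a dyadic cube $Q_i\subset Q_0$ of side $\theta_i\ge\delta$ for which the remaining mass in $Q_i$, divided by $\theta_i^j$, is largest. Remove the part $\nu_i$ of the remaining measure which lies in $Q_i$. The process stops after finitely many steps, and we have
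$$\sum_i\|\nu_i\|\ge\tfrac12\nu(Q_0),\qquad \theta_i^{-j}\|\nu_i\|\ge\tfrac12\theta_0^{-j}\nu(Q_0).$$
When $Q_i$ is rescaled to the unit cube, $\nu_i/\|\nu_i\|$ satisfies \eqref{growth} with $\delta/\theta_i$ in place of $\delta$. Now $D$ is translation invariant, is homogeneous of degree $1+1/m$ in the measure, and is multiplied by $s^2$ under the dilation $v\mapsto sv$. So the special case gives $\cE(\nu_i)\gtrsim(\theta_i^{-j}\|\nu_i\|)^{1/m}\|\nu_i\|$. The claim follows from superadditivity.

From now on we assume \eqref{growth}. We let $B(v,s)$ be the closed cube $\{w:\|w-v\|_\infty\le s\}$, so that $\nu(B(v,s))\lesssim s^j$ for $s\ge\delta$. We shall choose a small $\eta=\eta(n)$, and then a much smaller $\eps>0$.

\emph{Step 2: good points.} Let $s_1\ge\dots\ge s_d\ge0$ be the eigenvalues of
$$S(v,\theta)=\theta^{-j-2}\int_{B(v,2\theta)}(w-v)\otimes(w-v)\,d\nu(w).$$
Let $b(v,\theta)=s_1\cdots s_m$, and let $P(v,\theta)$ be the orthogonal projection onto the span of the first $j$ eigenvectors. By the Cauchy--Binet formula,
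$$\theta^{m(j+2)}b(v,\theta)\le\int_{B(v,2\theta)^m}|(v_1-v)\wedge\dots\wedge(v_m-v)|^2\,d\nu(v_1)\cdots d\nu(v_m).$$
For $Q\in\cD_\theta$, H\"older's inequality, \eqref{CB} and \eqref{growth} now give
$$\int_Qb(v,\theta)^{1/m}d\nu(v)\lesssim\nu(Q)^{1-1/m}\theta^{-j-2}D(\nu|_{Q^*})\le\theta^{-2-j/m}D(\nu|_{Q^*}).$$
By Chebyshev's inequality, either $\cE(\nu)\gtrsim\eps$ and we are done, or the set
$$G=\Bigl\{v\in\operatorname{supp}\nu:\ \sum_{\delta\le\theta\le1}b(v,\theta)^{1/m}\le\eps\Bigr\}$$
has $\nu(G)\ge3/4$. We assume the latter.

Let $\omega=c\eta$ with $c=c(n)$ small, and let $\delta_1$ be the least dyadic number which is at least $\delta/\omega$. If $\delta_1>1$, the last term of $\cE(\nu)$ is at least $c_\eta>0$ by H\"older's inequality. So we may assume $\delta_1\le1$. Call $v\in G$ \emph{thin} if $\nu(B(v,\theta))<\eta\theta^j$ for some dyadic $\theta\in[\delta_1,1]$, and let $\rho(v)$ be the largest such $\theta$. Note that $\rho(v)<1$. We shall show that the thin points have measure at most $1/4$.

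\emph{Step 3: approximating planes.} Let $v$ be thin and let $\rho(v)<\theta\le1$ be dyadic, so that $\nu(B(v,\theta))\ge\eta\theta^j$. We claim that
\begin{gather}
\int_{B(v,2\theta)}|(I-P(v,\theta))(w-v)|^2\,d\nu(w)\le C_\eta\,b(v,\theta)\,\theta^{j+2},\label{flat}\\
\|P(v,\theta)-P(v,1)\|\le C_\eta\eps .\label{tilt}
\end{gather}
Both are clear if $j=0$, so let $j\ge1$. The points of $B(v,\theta)$ within $\omega\theta$ of a given affine $(j-1)$-plane can be covered by $O(\omega^{1-j})$ cubes of side $\omega\theta\ge\delta$. Their measure is thus $O(\omega\theta^j)$, which is at most $\eta\theta^j/2$ if $c$ is small. Applying this to the plane through $v$ spanned by the first $j-1$ eigenvectors, we get $s_j+\dots+s_d\ge\omega^2\eta/2$. Hence $s_j\ge c_\eta$, and so $s_m\le b/s_j^j\le C_\eta b$. This is \eqref{flat}.

Suppose that also $\theta/2>\rho(v)$. Since $S(v,\theta/2)\le2^{j+2}S(v,\theta)$, every unit vector $e$ in the kernel of $P(v,\theta)$ satisfies
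$$c_\eta|P(v,\theta/2)e|^2\le\langle S(v,\theta/2)e,e\rangle\le C_\eta b(v,\theta).$$
The two projections have the same rank, so $\|P(v,\theta/2)-P(v,\theta)\|\le C_\eta b(v,\theta)^{1/2}$. As $m\ge2$ and $b\le1$, we have $b^{1/2}\le b^{1/m}$. Summing over the scales and using $v\in G$ gives \eqref{tilt}.

\emph{Step 4: packing the thin points.} Select thin points $v_1,v_2,\dots$, each time taking one with the largest $\rho$ among those outside the cubes $B(v_i,\rho(v_i))$ already chosen. These cubes end up covering the thin points, and $\|v_i-v_l\|_\infty>\max\{\rho(v_i),\rho(v_l)\}$ for $i\ne l$. Divide the selected points into a number of classes depending only on $n$, so that within a class $P(v,1)$ is within $1/(100\sqrt d)$ of a fixed orthogonal projection $P$ of rank $j$.

Let $v\ne w$ be in the same class, and choose a dyadic $\theta\le1$ with $\theta/2<\|v-w\|_\infty\le\theta$. Then $\theta$ exceeds $\rho(v)$ and $\rho(w)$. The cube $B(v,\theta)$ has measure at least $\eta\theta^j$ and lies in both $B(v,2\theta)$ and $B(w,2\theta)$. By \eqref{flat} it contains a point $z$ with
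$$|(I-P(v,\theta))(z-v)|+|(I-P(w,\theta))(z-w)|\le C_\eta\eps^{1/2}\theta .$$
Using \eqref{tilt} we conclude that
$$|(I-P)(v-w)|\le\bigl(C_\eta\eps^{1/2}+\tfrac4{100}\bigr)\theta\le\tfrac12|v-w|,$$
provided that $\eps$ is small in terms of $\eta$. Thus $|Pv-Pw|>\frac12\max\{\rho(v),\rho(w)\}$. Within a class, then, the balls of radius $\rho(v_i)/4$ about $Pv_i$ are disjoint subsets of a bounded part of the $j$-dimensional range of $P$. (If $j=0$, this says that a class has at most one point.) Therefore $\sum_i\rho(v_i)^j\le C_2$, where $C_2\ge1$ depends only on $n$. The thin points have measure at most $C_2\eta$, and we fix $\eta=1/(4C_2)$.

\emph{Step 5: conclusion.} The points of $G$ which are not thin have measure at least $1/2$, and they satisfy $\nu(B(v,\delta_1))\ge\eta\delta_1^j$. A maximal disjoint family of these cubes has at most $\eta^{-1}\delta_1^{-j}$ members, and their doubles cover the points in question. Since $\delta_1\approx\delta$, half of the mass of $\nu$ lies in $O(\delta^{-j})$ cubes of $\cD_\delta$. By H\"older's inequality, the last term of $\cE(\nu)$ is $\gtrsim1$.
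\end{proof}

\begin{proof}[Proof of Theorem \ref{wolff}]
Under either hypothesis, the support of $\nu_x$ has diameter $O(\theta_0)$. So some $Q_0\in\cD_{\theta_0}$ has $\nu_x(Q_0)\gtrsim F_\mu(x)$, and Lemma \ref{dir} gives
$$F_\mu(x)^{1+1/m}\lesssim\theta_0^{j/m}\cE(\nu_x).$$
Let $x=(t,z)$, and let $Q\in\cD_\theta$ have $\nu_x(Q^*)>0$. Choose a curve through $x$ with $y'(t)\in Q^*$, and let $\tau\in\cD_\theta$ contain it. By \eqref{two} all such curves lie in $\tau^*$ if $C_1$ is large, and so $\nu_x|_{Q^*}\le\nu_{x,\tau}$. Also by \eqref{two}, for fixed $x$ each $\tau$ arises from $O(1)$ cubes $Q$. Hence
$$\cE(\nu_x)\lesssim\sum_{\delta\le\theta\le\theta_0}\theta^{-2-j/m}\sum_{\tau\in\cD_\theta}D(\nu_{x,\tau})
+\delta^{-j/m}\sum_{\tau\in\cD_\delta}\mu(\tau^*)^{1/m}\|\nu_{x,\tau}\|.$$
We integrate, using Lemma \ref{multi} and the identity $\int\|\nu_{x,\tau}\|\,dx=\delta^{-1}\mu(\tau^*)$. The result is
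$$\int_\Omega\cE(\nu_x)\,dx\lesssim\sum_{\delta\le\theta\le\theta_0}\theta^{-1-j/m}\sum_{\tau\in\cD_\theta}\mu(\tau^*)^{1+1/m}.$$
The inner sum is $\lesssim\sum_\tau\mu(\tau)^{1+1/m}$, and $1+j/m=(2m-1)/m$. This proves \eqref{pot}.
\end{proof}

\section{Bounds for the maximal operator in even dimensions}

We now let $n=2m$ and assume \eqref{frost}. The exponent $n-1$ there is exactly the exponent $2m-1$ in \eqref{pot}. Implicit constants may depend on $A$ and $\kappa$.

\begin{proof}[Proof of Proposition \ref{model}(b)]
Let $h\ge0$ be a function on $\Gamma$. If $\tau\in\cD_\theta$ and $\delta\le\theta\le1$, H\"older's inequality and \eqref{frost} give
$$\theta^{-(2m-1)/m}\Bigl(\int_\tau h\,d\mu\Bigr)^{1+1/m}\lesssim\int_\tau h^{1+1/m}\,d\mu .$$
So Theorem \ref{wolff}, applied to $h\mu$ with $\theta_0=1$, yields
$$\int_\Omega F_{h\mu}^{1+1/m}\lesssim\log(2/\delta)\int h^{1+1/m}\,d\mu .$$
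This is the dual form of (b).
\end{proof}

To prove (c) we must replace $\log(2/\delta)$ by the logarithm of a quantity which is large only when there is a power of it to spare. We first do this for sets which each curve meets at two separated places.

\begin{lemma}\label{ends}
Let $E_1,E_2\subset\Omega$ have projections to the $t$-axis which are at least $1/4$ apart. Suppose that $X\chi_{E_1}\ge\lambda$ and $X\chi_{E_2}\ge\lambda$ on the support of $\mu$, where $\lambda>0$. If $a=\|\mu\|$ and $N=|E_1|+|E_2|$, then
\begin{align}
a\lambda^2&\lesssim\delta^{2m-1}N^2,\label{e1}\\
a\lambda^{m+1}&\lesssim N\log^m(2+a/\delta).\label{e2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{two} and \eqref{frost}, the curves through given points $x_1\in E_1$ and $x_2\in E_2$ have measure $O(\delta^{2m-1})$. Integrating over $E_1\times E_2$ gives \eqref{e1}.

For \eqref{e2}, call a cube $\tau\in\cD_\theta$ with $\delta\le\theta\le1$ \emph{heavy} if $\theta=1$ or
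$$\mu(\tau)>a\,\theta^{2m-2}(\theta/\delta)^{1/2}.$$
Let $\mu_\tau$ be the restriction of $\mu$ to the curves whose smallest heavy cube is $\tau$. Then $\mu=\sum\mu_\tau$. If $\tau'\subsetneq\tau$ has side $\theta'\ge\delta$ and $\mu_\tau(\tau')>0$, then $\tau'$ is not heavy, and so
$$\mu(\tau')/(\theta')^{2m-1}\le\min\{A,\ (a/\delta)(\delta/\theta')^{1/2}\}.$$
The sum over dyadic $\theta'\ge\delta$ of the $m$-th root of the right side is $O(\Lambda)$, where $\Lambda=\log(2+a/\delta)$. For $\tau'=\tau$ we use \eqref{frost}. Thus for a heavy $\tau\in\cD_\theta$, Theorem \ref{wolff} with $\theta_0=\theta$ gives
$$\int_\Omega F_{\mu_\tau}^{1+1/m}\lesssim\theta^{(m-1)/m}\Lambda\|\mu_\tau\|.$$
Let $E_{i,\tau}$ be the set of points of $E_i$ which lie on some curve of $\Gamma\cap\tau$, and let $e_\tau=\min_i|E_{i,\tau}|$. For $i=1,2$ we have $\lambda\|\mu_\tau\|\le\int_{E_{i,\tau}}F_{\mu_\tau}$. By H\"older's inequality,
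\begin{equation}\label{local}
\lambda^{m+1}\|\mu_\tau\|\lesssim\Lambda^m\theta^{m-1}e_\tau .
\end{equation}

It remains to sum over the heavy cubes. Since $|y'|\le1$, a point of $\Omega$ lies on curves from only $O(1)$ unit cubes. So $\sum_{\tau\in\cD_1}e_\tau\lesssim N$. Now let $\theta<1$. By \eqref{two}, a point of $E_1\times E_2$ lies in $E_{1,\tau}\times E_{2,\tau}$ for only $O(1)$ cubes $\tau\in\cD_\theta$. Hence $\sum_{\tau\in\cD_\theta}e_\tau^2\lesssim N^2$. There are at most $\theta^{2-2m}(\delta/\theta)^{1/2}$ heavy cubes of side $\theta$, and so the Schwarz inequality gives
$$\sum_{\tau\in\cD_\theta\text{ heavy}}\theta^{m-1}e_\tau\lesssim(\delta/\theta)^{1/4}N.$$
This is summable over dyadic $\theta\ge\delta$, and \eqref{e2} follows from \eqref{local}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}(c)]
As $\kappa$ runs over $(1/2,1)$, both $p$ and $q$ vary strictly monotonically, $(1/p,1/q)$ stays on a line, and $1<p<q$. By the Marcinkiewicz theorem it is therefore enough to prove the restricted weak type inequality for each $\kappa$. That is, if $E\subset\Omega$, $\lambda>0$ and $a=\mu\{X\chi_E\ge\lambda\}$, we must show that
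\begin{equation}\label{rwt}
\lambda^m(\lambda a)^\kappa\lesssim|E|.
\end{equation}
Part (a) gives this with $1/2$ in place of $\kappa$. If $\lambda<1$, then $\lambda a\le A$ and \eqref{rwt} follows. Since $X\chi_E\le1/\delta$, we may therefore assume that $1\le\lambda\le1/\delta$.

Fix $\eta>0$ with $4(m+2)\eta<1-\kappa$. In particular $\eta<1/8$. Let $\rho_0$ be the dyadic number in $(\lambda\delta/2,\lambda\delta]$, so that $\delta\le\rho_0\le1$, and let $\rho_i=2^i\rho_0$. If $i\ge0$ and $\rho_i\le1$, an \emph{interval of level $i$} is a subinterval of $[0,1]$ of length $\rho_i$ with endpoints in $(\rho_i/4)\Z$.

Take a curve $y$ with $X\chi_E(y)\ge\lambda$. The set $Y$ of times at which it passes through $E$ has Lebesgue measure at least $\lambda\delta$. We claim that, if $c=c(\eta)$ is small, then some interval of some level $i$ has two nonadjacent quarters which both meet $Y$ in measure at least $c2^{-i\eta}\lambda\delta$. Suppose not. Then from any interval of level $i$ we can pass to the union of two adjacent quarters while discarding at most $2c2^{-i\eta}\lambda\delta$ of $Y$. If $i\ge1$ this union is an interval of level $i-1$. Starting from $[0,1]$, we arrive at
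$$\lambda\delta\le\rho_0/2+2c\lambda\delta\sum_{i\ge0}2^{-i\eta},$$
which is false for small $c$.

Partition the curves with $X\chi_E\ge\lambda$ into classes, according to a choice of such an interval and pair of quarters. Consider one class, with interval $J=[t_0,t_0+\rho_i]$ and measure $a'$. Let $E_J$ be the part of $E$ over $J$. We rescale by
$$y\mapsto\rho_i^{-1}y(t_0+\rho_i\,\cdot\,),\qquad (t,z)\mapsto\rho_i^{-1}(t-t_0,z),\qquad
\delta\mapsto\delta/\rho_i\approx2^{-i}/\lambda .$$
This preserves \eqref{adm}, the relation $x\in y$, and the measure on $\Omega$. By \eqref{two} it shrinks $\Delta_0$ by a factor of at most $3$, so \eqref{frost} still holds with $CA$ in place of $A$. We can therefore apply Lemma \ref{ends} to the parts of $E$ over the two quarters, with $c2^{-i\eta}\lambda$ in place of $\lambda$. In terms of $u=\lambda a'$ and $Z=\lambda^{-m}|E_J|$, its two conclusions read
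\begin{align}
Z&\gtrsim2^{i(m-1/2-\eta)}u^{1/2}\ge2^{i/4}u^{1/2},\label{z1}\\
Z&\gtrsim2^{-i(m+1)\eta}\,u\,\log^{-m}(2+2^iu).\label{z2}
\end{align}
If $u\le2^{i/4}$, then $u^\kappa\le2^{i/8}u^{1/2}$, and \eqref{z1} gives $u^\kappa\lesssim2^{-i/8}Z$. If $u>2^{i/4}$, then \eqref{z2} and our choice of $\eta$ give
$$Z\gtrsim u^{1-4(m+1)\eta}\log^{-m}(2+u)\gtrsim u^{\kappa+4\eta}\ge2^{i\eta}u^\kappa .$$
In both cases
$$\lambda^m(\lambda a')^\kappa\lesssim2^{-i\eta}|E_J|.$$

Each interval corresponds to at most three classes, and the intervals of a given level have overlap at most five. Since $\kappa<1$, we have $a^\kappa\le\sum(a')^\kappa$, the sum being over all classes. Hence
$$\lambda^m(\lambda a)^\kappa\lesssim\sum_{i\ge0}2^{-i\eta}|E|\lesssim|E|.$$
This is \eqref{rwt}, and it completes the proof of Proposition \ref{model} and of Theorem \ref{pos}.
\end{proof}

\end{document}
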